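\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\zz}{\mathbf z}

\title[Faran's classification in arbitrary rank]
{Faran's classification for maps from $\B^2$\\ to type I domains of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the sufficiently smooth proper holomorphic maps from $\B^2$ to the type I domain $D_{p,q}$, $p\le 2q+1$, which send the sphere to the Shilov boundary. For $q=1$ this is Faran's theorem. For $q\ge2$, apart from linear summands, the list consists of Faran's maps, a one-parameter family, and one exceptional map. The main step is an Euler characteristic estimate on the point-line incidence variety.
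\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\B^n$ denote the unit ball in $\CC^n$. For $p\ge q\ge1$, the type I bounded symmetric domain of rank $q$ and its Shilov boundary are
\[
D_{p,q}=\{T\in\CC^{p\times q}:T^*T<I_q\},\qquad
S_{p,q}=\{T\in\CC^{p\times q}:T^*T=I_q\}.
\]
In particular $D_{p,1}=\B^p$. The group $U(q,p)$ acts on $D_{p,q}$ by linear fractional transformations. We call $f,g:\B^2\to D_{p,q}$ \emph{equivalent} if $f=\tau\circ g\circ\sigma$ with $\sigma\in\operatorname{Aut}(\B^2)$ and $\tau\in U(q,p)$.

For targets of rank one, the first dimension in which nonlinear proper maps appear is well understood. Huang--Ji \cite{HuangJi} showed that for $n\ge3$ the Whitney map is the only nonlinear rational proper map from $\B^n$ to $\B^{2n-1}$, up to equivalence. The case $n=2$ is exceptional. Faran \cite{Faran} proved that every rational proper map from $\B^2$ to $\B^3$ is equivalent to exactly one of the column vectors
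\begin{equation}\label{eq:faran}
(z_1,z_2,0)^t,\qquad (z_2,z_1^2,z_1z_2)^t,\qquad
(z_1^2,\sqrt2\,z_1z_2,z_2^2)^t,\qquad (z_1^3,\sqrt3\,z_1z_2,z_2^3)^t.
\end{equation}
For the target $\B^4$ there are continuous families of inequivalent maps \cite{DAngelo}. Meylan \cite{Meylan} bounded their degree by six, and Hu--Shi--Yuan \cite{HSY} obtained the sharp bound five.

In higher rank, the natural counterparts of sphere maps are maps which preserve Shilov boundaries. Kim--Zaitsev \cite{KimZaitsev} proved rigidity in low codimension for sources of rank at least two. S.-Y. Kim has also treated CR maps from spheres of higher dimension into $S_{p,q}$ in low codimension, where generalized Whitney maps appear. For related rigidity and gap results, see \cite{Kim,Gao}. To our knowledge, no counterpart of Faran's classification has been available for targets of rank at least two. We give one here, for every rank.

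By a \emph{Shilov map} we mean a holomorphic map $f:\B^2\to D_{p,q}$, $p\ge2$, which is of class $C^{p-1}$ up to the boundary and sends $\partial\B^2$ into $S_{p,q}$. Each column of $f$ is then a proper map to $\B^p$. Hence $f$ is rational, by Forstneri\v c \cite{Forstneric}, and holomorphic near $\overline{\B^2}$, by Cima--Suffridge \cite{CimaSuffridge}. Its \emph{degree} is the degree of the rational map defined by $1$ and all minors of $f$. For $q=1$ this is the usual degree.

Write $f\oplus g$ for the block diagonal sum, and put $\zz=(z_1,z_2)^t$. Define
\begin{equation}\label{eq:models}
W_\theta=\begin{pmatrix}
z_2&0\\ 0&z_1\\ -z_1\sin\theta&z_2\cos\theta\\
z_1^2\cos\theta&z_1z_2\sin\theta\\ z_1z_2\cos\theta&z_2^2\sin\theta
\end{pmatrix},
\qquad
E=\frac1{\sqrt3}\begin{pmatrix}
\sqrt2\,z_1&\sqrt2\,z_2\\ z_1^2&-2z_1z_2\\ 2z_1z_2&-z_2^2\\
\sqrt3\,z_2^2&0\\ 0&\sqrt3\,z_1^2
\end{pmatrix}.
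\end{equation}
The columns of each matrix are orthonormal when $|z|=1$, and both matrices vanish at the origin. They are therefore Shilov maps to $D_{5,2}$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $f:\B^2\to D_{p,q}$ be a Shilov map. Then $p\ge2q$, and if $p=2q$, then $f$ is equivalent to $\zz^{\oplus q}$. If $p=2q+1$, then $f$ is equivalent to exactly one of the following maps:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\zz^{\oplus(q-1)}\oplus g$, where $g$ is one of the four maps \eqref{eq:faran};
\item $\zz^{\oplus(q-2)}\oplus W_\theta$, where $q\ge2$ and $0<\theta\le\pi/4$;
\item $\zz^{\oplus(q-2)}\oplus E$, where $q\ge2$.
\end{enumerate}
\end{theorem}

Thus the first nonrigid case has moduli as soon as the rank exceeds one. If $q\ge2$ and $p-q\le3$, then $p\le2q+1$. Theorem~\ref{thm:main} therefore classifies all Shilov maps with $p-q\le3$, except for the ball case $(p,q)=(4,1)$, which it does not address. The degrees are computed in Appendix~\ref{app:inequivalent}. Combining them with \cite[Theorem 1.1]{HSY} gives the following.

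\begin{corollary}
A Shilov map with $p-q=2$ is equivalent to $\zz\oplus\zz$ or to one of Faran's four maps. A Shilov map with $p-q=3$ has degree at most five, and at most four if $q\ge2$. Both bounds are attained.
\end{corollary}

\begin{remark}
A nonconstant CR map $\partial\B^2\to S_{p,q}$ of class $C^{p-1}$ extends holomorphically to the ball. By the maximum principle, after unitary changes it has the form $I_k\oplus f$, where $f$ is a Shilov map to $D_{p-k,q-k}$. The theorem thus applies to such CR maps as well.
\end{remark}

The proof is organized as follows. In Section~\ref{sec:graph} we regard the graph of $f$ as a vector bundle on $\PP^2$ and give a criterion for $f$ to be a quadratic polynomial. In Section~\ref{sec:incidence} we differentiate this bundle along lines and show that $\deg f\le q+2$. We then compare a global characteristic number with the degeneracy of the derivative, a technique used in rank one in \cite{HSY}. In the one difficult case, the resulting inequality \eqref{eq:count} forces the derivative to degenerate along a plane curve. In Section~\ref{sec:local} we show that this curve contains a line. When that line is placed at infinity, $f$ becomes quadratic and can be determined explicitly.

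\section{The graph bundle and preliminary rigidity}\label{sec:graph}

\subsection{Polarization}
For $Z=(t,z)$ and $W=(t',w)$ in $\CC^3$, put $\langle Z,W\rangle=t\bar t'-z\cdot\bar w$. The ball consists of the positive points of $\PP^2$, and we write $Z^\perp$ for the polar line of $Z$. Give $V=\CC^q\oplus\CC^p$ the Hermitian form
\[
\langle(a,b),(a',b')\rangle=a'^*a-b'^*b.
\]
The graph $U(z)\subset V$ of $f(z)$ is positive definite for $z\in\B^2$ and isotropic for $z\in\partial\B^2$.

Since $f$ is rational, these graphs define a saturated subsheaf $U\subset V\otimes\OO_{\PP^2}$ of rank $q$. It is reflexive, hence locally free. It is a subbundle outside a finite set $\Sigma$ disjoint from $\overline{\B^2}$. We have $\det U=\OO(-d)$ with $d=\deg f$, and we set
\[
e:=d-q.
\]
Let $\widehat F$ be the Pl\"ucker vector of $U$, whose coordinates are coprime forms of degree $d$. Let $\widehat F_0$ be the coordinate belonging to $\CC^q\oplus0$. The entries of $f$ are, up to sign, coordinates of $\widehat F$ divided by $\widehat F_0$.

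Polarizing the identity $f^*f=I$ on the sphere gives
\begin{equation}\label{eq:polar}
U(Z)\perp U(W)\qquad\text{whenever }\langle Z,W\rangle=0\text{ and }Z,W\notin\Sigma.
\end{equation}
So the pairing between local frames of $U$ near $Z$ and near $W$ is divisible by $\langle Z,W\rangle$. Taking determinants,
\begin{equation}\label{eq:Delta}
\langle\widehat F(Z),\widehat F(W)\rangle=\langle Z,W\rangle^q\,\Delta(Z,W)
\end{equation}
for a Hermitian polynomial $\Delta$ of bidegree $(e,e)$. Finally, each $u\in V$ defines a section
\[
s_u:=\langle\,\cdot\,,u\rangle\in H^0(\PP^2,U^*).
\]

\subsection{Transversality and linear summands}

\begin{lemma}\label{lem:transversal}
Write $I-f^*f=(1-|z|^2)R$. At a point $z\in\partial\B^2$, let $X$ be a unit complex tangent vector and let $\nu=z_1\partial_1+z_2\partial_2$. Then
\[
f^*Xf=0,\qquad (Xf)^*Xf=f^*\nu f=R>0.
\]
The fibers of any subsheaf $U_0\subset U$ of rank $j$ span a subspace of $V$ of dimension at least $3j$. In particular $p\ge2q$.
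\end{lemma}

\begin{proof}
The Hopf lemma, applied to $|fa|^2$ for each constant vector $a\ne0$, gives $R>0$. The three identities follow by differentiating the definition of $R$. They show that the $p\times2q$ matrix $(Xf,\nu f)$ is injective. Hence, at a general point of the sphere, a frame of $U_0$ together with its derivatives along $X$ and $\nu$ gives $3j$ independent vectors.
\end{proof}

\begin{lemma}\label{lem:split}
\begin{enumerate}[label=\textup{(\roman*)}]
\item On a general line $\ell$ we have $U|_\ell=\bigoplus_{i=1}^q\OO(-a_i)$ with all $a_i\ge1$. In particular $e\ge0$.
\item If $k$ columns of $f$ are homogeneous linear, then after unitary changes $f=\zz^{\oplus k}\oplus g$. Here $g$ is a Shilov map to $D_{p-2k,q-k}$, or a block of zero rows if $k=q$.
\item If $U$ has a subsheaf $U_0$ which restricts to a subbundle $\OO(-1)^{\oplus k}$ on a general line, then $f$ is equivalent to a map of the form $\zz^{\oplus k}\oplus g$.
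\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $\ell$ to meet the ball. Since $U|_\ell$ lies in a trivial bundle, $a_i\ge0$. If some $a_i=0$, a fixed nonzero vector lies in $U(Z)$ for all $Z\in\ell$. It would be both positive and isotropic.

(ii) Write the linear columns as $z_1A_1+z_2A_2$. Then $A_i^*A_j=\delta_{ij}I$, so a unitary change turns them into $\zz^{\oplus k}$ followed by zero rows. Let $h$ be the part of another column lying in the two rows of one block $\zz$. Then $\bar z\cdot h(z)=0$ on the sphere. The same holds for each homogeneous part of $h$, and so $h=0$.

(iii) Move a general point of the ball to the origin and arrange $f(0)=0$. Let $\ell$ be a general line through the origin and let $a\in U_0(0)\subset\CC^q\oplus0$. There is a section of $U_0(1)|_\ell$ with value $a$ at the origin. It is linear in the homogeneous coordinates of $\ell$, and by \eqref{eq:polar} its value at infinity lies in $U(0)^\perp=0\oplus\CC^p$. Thus $f(z)a$ is linear on $\ell$. It follows that $f(z)a$ is homogeneous linear, and (ii) applies.
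\end{proof}

We call $(a_1,\dots,a_q)$ the \emph{splitting type} of $f$. Note that the class of $\zz^{\oplus k}\oplus g$ depends only on the class of $g$, because an automorphism of the source can be absorbed in the target of each block $\zz$.

\subsection{Quadratic maps}
Suppose that $f(0)=0$. Write $f=f_1+f_2+\cdots$ for its expansion into homogeneous parts, and let $P_j\subset\CC^p$ be the span of the columns of all $f_j(z)$. The line at infinity $L=\{t=0\}$ is the polar line of the origin. By \eqref{eq:polar}, near a general point of $L$ a frame of $U$ has the form
\[
\begin{pmatrix}tA\\ G\end{pmatrix},
\]
where $A$ is a $q\times q$ matrix and $G$ is injective along $L$.

\begin{lemma}\label{lem:quadratic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ has corank at least $e$ along $L$, then $f=f_1+f_2$ and $f_2$ has generic rank $e$. In particular, $f$ is linear if $e=0$.
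\item For $Z\in L$, we have $A(Z)a=0$ if and only if $G(Z)a$ is orthogonal to $P_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Locally $\widehat F_0$ is a unit times $t^q\det A$, and $\widehat F_0$ has degree $q+e$. The hypothesis therefore forces $\widehat F_0$ to be a multiple of $t^d$, so $f$ is a polynomial. It also forces the Smith form of $A$ along $L$ to have exactly $e$ nonunit entries, each equal to $t$. Thus $tA^{-1}$ is holomorphic and has rank $e$ on $L$. The assertion follows from $f=t^{-2}G\,(tA^{-1})$.

(ii) For $w$ near $0$, \eqref{eq:polar} gives
\[
tA(Z)-f(w)^*G(Z)=(t-z\cdot\bar w)\,\mathcal R(Z,\bar w)
\]
with $\mathcal R$ holomorphic. Taking $w=0$ shows that $\mathcal R(Z,0)=A(Z)$. Taking $t=0$ and comparing linear terms in $\bar w$, we get $f_1(w)^*G(Z)=(z\cdot\bar w)A(Z)$.
\end{proof}

If $f=f_1+f_2$, then restricting $f^*f=I$ to the circles $\{\zeta z:|\zeta|=1\}$ and polarizing gives
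\begin{equation}\label{eq:quadratic}
P_1\perp P_2,\qquad
f_2(w)^*f_2(z)=(z\cdot\bar w)\bigl((z\cdot\bar w)I-f_1(w)^*f_1(z)\bigr).
\end{equation}
Hence the function $|f_1(z)a|^2$ on $\CC^2\times\CC^q$ determines all inner products of the coefficient vectors of $f$. So it determines $f$ up to a unitary transformation of $\CC^p$.

\section{The derivative on the incidence variety}\label{sec:incidence}

\subsection{The bundle $\MM$ and the degree bound}
Let $\overline{\PP^2}$ be the complex conjugate plane, and let
\[
\II=\{(Z,W)\in\PP^2\times\overline{\PP^2}:\langle Z,W\rangle=0\},
\]
with projections $\pi$ to the first factor and $\varpi$ to the second. We write $\OO(a,b)=\pi^*\OO(a)\otimes\varpi^*\OO(b)$ and $\Gamma_Z=\pi^{-1}(Z)$. The fiber of $\varpi$ over $W$ is the line $W^\perp$. By adjunction, the relative tangent bundle of $\varpi$ and the relative canonical bundle of $\pi$ are
\[
T=\OO(2,-1),\qquad \omega_\pi=\OO(1,-2).
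\]

On $\overline{\PP^2}$, let $\KK$ be the kernel of the map $V\otimes\OO\to\overline U{}^*$ given by the Hermitian form. It is locally free of rank $p$ and degree $-d$, and $\KK_W=U(W)^\perp$ for $W\notin\Sigma$. By \eqref{eq:polar}, $\pi^*U\subset\varpi^*\KK$. We put
\[
\MM:=\varpi^*\KK/\pi^*U.
\]
Outside the finitely many curves $\Gamma_Z$ with $Z\in\Sigma$, this is a vector bundle of rank $p-q$, and $\det\MM=\OO(d,-d)$. We ignore these curves from now on.

Differentiation along the fibers of $\varpi$ preserves $\varpi^*\KK$. It therefore induces a morphism
\[
\phi:\pi^*U\otimes T\longrightarrow\MM.
\]
By Lemma~\ref{lem:transversal}, $\phi$ is injective at every point $(Z,Z)$ with $Z\in\partial\B^2$.

Call $Z\notin\Sigma$ \emph{special} if $H^0(\MM|_{\Gamma_Z})\ne0$. A section of $\MM|_{\Gamma_Z}$ is given by a vector of $V/U(Z)$ which is orthogonal to $U(W)$ for all $W\in Z^\perp\setminus\Sigma$. The converse holds when $Z^\perp$ avoids $\Sigma$. Hence:
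\begin{equation}\label{eq:special}
\text{if $Z$ is special, then the fibers of $U$ along $Z^\perp$ span a proper subspace of $U(Z)^\perp$,}
\end{equation}
and for general $Z$ the two conditions are equivalent.

\begin{lemma}\label{lem:general}
If $p=2q$, then $e=0$. If $p=2q+1$ and $e>0$, then a general point is not special. In that case the fibers of $U$ along a general line $W^\perp$ span $\KK_W$, and the fibers of $U$ span $V$.
\end{lemma}

\begin{proof}
Let $Z$ be a point of the sphere. Then $\phi$ gives an injection $\OO(-1)^{\oplus q}\to\MM|_{\Gamma_Z}$, and the target has degree $-d$. If $p=2q$, the ranks agree, so $d\le q$.

Let $p=2q+1$, and suppose that $Z$ is special. Choose $u\notin U(Z)$ orthogonal to $U$ along $Z^\perp$. Since $Z^\perp$ is the complex tangent line at $Z$, the vector $u$ is orthogonal to $(0,Xf\,\CC^q)$. The latter space is negative definite and orthogonal to $U(Z)$, and it represents the image of $\phi$ at $(Z,Z)$. So $u$ is independent of this image. We obtain an injection
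\[
\OO\oplus\OO(-1)^{\oplus q}\longrightarrow\MM|_{\Gamma_Z}
\]
between bundles of equal rank, and again $d\le q$.

Thus, if $e>0$, a general point is not special, and the statement about lines follows. The spaces $\KK_W=U(W)^\perp$ span $V$, because the spaces $U(W)$ have no common nonzero vector.
\end{proof}

For the rest of this section, except in the proof of the theorem, assume that $p=2q+1$ and $e>0$. Then $\MM$ has rank $q+1$. Let $\Lambda$ be the divisorial part of the zero scheme of $\bigwedge^q\phi$, and let $(b,b')$ be its bidegree. Dividing $\bigwedge^q\phi$ by an equation of $\Lambda$ gives a morphism
\[
\psi:\MM\longrightarrow\LL:=\OO(2e-b,\,-e-b').
\]
It kills the image of $\phi$ and is surjective outside a subset of codimension two.

\begin{lemma}\label{lem:degree}
We have $e\le2$. If $e=2$, then $\Lambda=\pi^*B$ for an effective divisor $B$ on $\PP^2$ of degree $b\le2$, which is disjoint from the sphere.
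\end{lemma}

\begin{proof}
Second derivatives along the fibers of $\varpi$, followed by $\psi$, define a morphism $\pi^*U\otimes T^2\to\LL$. If it were zero, the $2q$-dimensional space spanned by $U$ and its first derivative would be constant along a general line. This contradicts Lemma~\ref{lem:general}. Restricting to a general $\Gamma_Z$ gives a nonzero map $\OO(-2)^{\oplus q}\to\OO(-e-b')$. Hence $e+b'\le2$.

Suppose that $e=2$. Then $b'=0$, so $\Lambda$ is pulled back from a divisor $B$ on $\PP^2$. It avoids the sphere because $\phi$ is injective at the points $(Z,Z)$.

On a general line $W^\perp$ with affine parameter $\xi$, the map $\psi$ is a nonzero linear form $H(\xi)$ on $\KK_W$, polynomial in $\xi$ of degree at most $4-b$. For a local frame $F$ of $U$ we have $HF=HF'=0$, and hence $H'F=0$. If $b\ge3$, then $H=H_0+\xi H_1$, and we get $H_1F=H_0F=0$. This again contradicts Lemma~\ref{lem:general}.
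\end{proof}

\subsection{The Euler characteristic and reduction to the key proposition}

\begin{lemma}\label{lem:count}
Suppose that $f$ has splitting type $(1,\dots,1,2,2)$. Let $m$ be the number of special points on a general line. Then
\begin{equation}\label{eq:count}
b\ge1+m.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell\subset\PP^2$ be a general line and put $S=\pi^{-1}(\ell)$. We estimate $\chi(\MM|_S)$ through each of the two projections.

Restricting successively to $\ell$ gives
\[
h^0(U^*)\le\sum_{j\ge0}h^0\bigl(U^*(-j)|_\ell\bigr)=3(q-2)+12=3q+6.
\]
Since the fibers of $U$ span $V$, we have $H^0(\KK)=0$. The defining sequence of $\KK$ then gives
\[
\chi(\KK)\ge-h^1(\KK)\ge\dim V-h^0(U^*)\ge-5.
\]
The map $\varpi|_S$ is the blow-up of a point, so $\chi(\varpi^*\KK|_S)=\chi(\KK)$. Also $\chi(\pi^*U|_S)=\chi(U|_\ell)=q-d=-2$. Therefore
\begin{equation}\label{eq:lower}
\chi(\MM|_S)\ge-3.
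\end{equation}

On each fiber $\Gamma_Z$, the bundle $\MM$ has rank $q+1$ and degree $-(q+2)$, so its Euler characteristic is $-1$. A general fiber has no sections. Hence $\pi_*(\MM|_S)=0$, and $\mathcal F:=R^1\pi_*(\MM|_S)$ has rank one. At a special point the fiber of $\mathcal F$ has dimension at least two. So the torsion of $\mathcal F$ has length at least $m$.

The map $\psi|_S$ has a cokernel of finite length. It therefore induces a surjection
\[
\mathcal F\longrightarrow R^1\pi_*\bigl(\OO(4-b,-2)|_S\bigr)=\OO_\ell(3-b),
\]
whose kernel is the torsion of $\mathcal F$. Consequently
\[
-\chi(\MM|_S)=\chi(\mathcal F)\ge4-b+m.
\]
Comparison with \eqref{eq:lower} proves \eqref{eq:count}.
\end{proof}

The following proposition is proved in the next section.

\begin{proposition}\label{prop:key}
If $p=2q+1$ and $f$ has splitting type $(1,\dots,1,2,2)$, then $f$ is equivalent to $\zz^{\oplus(q-2)}\oplus E$.
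\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:transversal} gives $p\ge2q$. If $e=0$, arrange $f(0)=0$. By Lemmas~\ref{lem:quadratic} and~\ref{lem:split}, $f$ is then $\zz^{\oplus q}$ followed by zero rows, up to a unitary change. By Lemma~\ref{lem:general} this covers the case $p=2q$. So let $p=2q+1$ and $e>0$. By Lemma~\ref{lem:degree}, $e$ is $1$ or $2$.

\medskip
\textbf{Case $e=1$.}
We choose the origin by an extremal argument, as in Lebl's normal form for maps between balls \cite{Lebl}. By Lemma~\ref{lem:transversal}, the Hermitian form $\Delta$ in \eqref{eq:Delta} is positive on $\overline{\B^2}$. The function $\langle Z,Z\rangle/\Delta(Z,Z)$ therefore attains its maximum over $\overline{\B^2}$ at an interior point. Move this point to the origin and arrange $f(0)=0$.

The critical point condition says that $\Delta(Z,(1,0,0))$ is a multiple of $t$. By \eqref{eq:Delta}, $\widehat F_0$ is a multiple of $t^{q+1}$, so $\det A$ vanishes on $L$. Lemma~\ref{lem:quadratic} gives $f=f_1+f_2$ with $f_2$ of rank one.

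Write $f_2=u(z)v(z)^t$, where $u$ and $v$ are homogeneous polynomial vectors and the entries of $v$ are coprime. By \eqref{eq:quadratic}, the irreducible form $z\cdot\bar w$ divides $u(w)^*u(z)$. So $\deg u\ge1$ and $\deg v\le1$.

If $v$ is constant, then after a unitary change $q-1$ columns of $f$ are linear. Lemma~\ref{lem:split}(ii) and Faran's theorem show that $f$ is of type (i).

Otherwise $u$ and $v$ are both linear. After rescaling, $u(w)^*u(z)=z\cdot\bar w$, so $\dim P_2=2$. Unitary changes of $z\in\CC^2$ and $a\in\CC^q$ give
\[
v(z)^ta=\alpha z_1a_1+\beta z_2a_2,\qquad \alpha\ge\beta>0.
\]
By \eqref{eq:quadratic},
\[
|f_1(z)a|^2=|z|^2|a|^2-|\alpha z_1a_1+\beta z_2a_2|^2.
\]
This is a Hermitian form in the $2q$ monomials $z_ia_j$, and its rank is $\dim P_1\le2q-1$. Hence $\alpha^2+\beta^2=1$. Write $(\alpha,\beta)=(\cos\theta,\sin\theta)$ with $0<\theta\le\pi/4$. The map $W_\theta\oplus\zz^{\oplus(q-2)}$ has the same function $|f_1(z)a|^2$, so $f$ is of type (ii).

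\medskip
\textbf{Case $e=2$.}
The splitting type is $(1,\dots,1,2,2)$ or $(1,\dots,1,3)$. The first is covered by Proposition~\ref{prop:key}.

For the second we use the Grauert--M\"ulich--Spindler theorem \cite[Ch.~II, Theorem 2.1.4]{OSS}. It states that if two consecutive degrees in the generic splitting of a bundle differ by at least two, then the summands above the gap are the restriction of a subsheaf. For $q\ge2$ we obtain $U_0\subset U$ restricting to $\OO(-1)^{\oplus(q-1)}$ on a general line. By Lemma~\ref{lem:split}(iii), $f$ is equivalent to $\zz^{\oplus(q-1)}\oplus g$ with $g:\B^2\to\B^3$; for $q=1$ this is trivially so. Faran's theorem shows that $f$ is of type (i).

\medskip
The listed maps are pairwise inequivalent by Proposition~\ref{prop:inequivalent}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:local}

Throughout this section $p=2q+1$ and $f$ has splitting type $(1,\dots,1,2,2)$. In particular $q\ge2$. By Lemmas~\ref{lem:degree} and~\ref{lem:count}, the divisor $B$ has degree one or two.

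\subsection{Stationary vectors}
Let $Z\notin\Sigma$. We call a nonzero $u\in U(Z)$ \emph{stationary} if a local section of $U$ through $u$ has all its first derivatives at $Z$ in $U(Z)$. This does not depend on the choice of the section.

\begin{lemma}\label{lem:stationary}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Z\in B\setminus\Sigma$ is not special, then $U(Z)$ contains a stationary vector.
\item If $u\in U(Z)$ is stationary, then $s_u=\langle\,\cdot\,,Z\rangle^2\kappa$ for some nonzero $\kappa\in H^0(U^*(-2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\phi:U(Z)\otimes\OO(-1)\to\MM|_{\Gamma_Z}$ is not injective, since $\Gamma_Z\subset\Lambda$. Its image is a locally free quotient of $\OO(-1)^{\oplus q}$ without sections, hence a sum of copies of $\OO(-1)$. The kernel is therefore a constant subspace of $U(Z)$ tensored with $\OO(-1)$. Its nonzero vectors are stationary.

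(ii) Extend $u$ to a local section $u(Z')$, and let $F$ be a frame of $U$ near a general point of $Z^\perp$. By \eqref{eq:polar},
\[
\langle F(W),u(Z')\rangle=\langle W,Z'\rangle\,r(W,\overline{Z'})
\]
with $r$ holomorphic. Differentiate in $\overline{Z'}$ at $Z'=Z$, and restrict to $W\in Z^\perp$. The left side vanishes, because the derivatives of $u$ lie in $U(Z)$. So $r(\,\cdot\,,\overline Z)$ vanishes on $Z^\perp$, and $s_u$ vanishes there to order two. Finally $s_u\ne0$, because the fibers of $U$ span $V$.
\end{proof}

When stationary vectors exist at the general point of a curve, we choose them to depend holomorphically on $Z$ in a small open piece of that curve. We write $u(Z)$ for this choice and $\kappa_Z$ for the corresponding section.

\subsection{Excluding a conic}

\begin{lemma}\label{lem:line}
The divisor $B$ contains a line.
\end{lemma}

\begin{proof}
Otherwise $B$ is a smooth conic. By \eqref{eq:count}, a general line contains at most one special point. So a general point of $B$ is not special, and Lemma~\ref{lem:stationary} provides $u(Z)$ and $\kappa_Z$.

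Suppose first that the $\kappa_Z$ are all proportional to one section $\kappa$. The forms $\langle\,\cdot\,,Z\rangle^2$ span a space of dimension five, so the vectors $u(Z)$ do as well. They are all orthogonal to the subsheaf
\[
U_0=\ker\bigl(\kappa:U\to\OO(-2)\bigr),
\]
which has rank $q-1$. The fibers of $U_0$ thus span at most $(3q+1)-5<3(q-1)$ dimensions. This contradicts Lemma~\ref{lem:transversal}.

Suppose next that $\kappa_Z$ and $\kappa_{Z'}$ are independent for a general pair $Z,Z'$. The point $x=Z^\perp\cap Z'^\perp$ is a general point of $\PP^2$. Let $\ell$ be a general line through $x$, and consider
\[
N=\{s_u|_\ell:u\in V\}.
\]
By Lemma~\ref{lem:general}, $\dim N=2q+1$. Since $\phi$ is generically injective, $N$ surjects onto the $2q$-dimensional space of first jets of $U^*|_\ell$ at $x$. So the elements of $N$ which vanish to order two at $x$ form a space of dimension one.

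On the other hand, $H^0(U^*(-3))=0$ by the splitting type, so $\kappa_Z$ and $\kappa_{Z'}$ remain independent on $\ell$. The forms $\langle\,\cdot\,,Z\rangle$ and $\langle\,\cdot\,,Z'\rangle$ both vanish at $x$, and are therefore proportional on $\ell$. Hence $s_{u(Z)}|_\ell$ and $s_{u(Z')}|_\ell$ are independent and vanish to order two at $x$, a contradiction.
\end{proof}

\subsection{Reduction to a quadratic polynomial}
A line contained in $B$ does not meet the sphere, so it is the polar line of a point of the ball. Move this point to the origin and arrange $f(0)=0$. Then $L\subset B$.

\begin{lemma}\label{lem:polynomial}
There is a stationary vector at a general point of $L$. Moreover, $f=f_1+f_2$ and $f_2$ has generic rank two.
\end{lemma}

\begin{proof}
If a general point of $L$ is not special, the first assertion is Lemma~\ref{lem:stationary}(i). Suppose that it is special. The polars of the points of $L$ are the lines through the origin. By \eqref{eq:special}, for general $Z\in L$ the fibers of $U$ along the line joining $0$ to $Z$ span at most $2q$ dimensions. This span must be $U(0)\oplus U(Z)$.

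So the derivative of $U$ at $Z$ along that line takes values in $U(0)\oplus U(Z)$. The derivative along $L$ takes values in $U(0)^\perp$. Modulo $U(Z)$, these two spaces are independent. Hence a vector killed by $\phi$ in a general direction at $Z$ is killed in both directions, and is stationary. Such a vector exists because $Z\in B$.

Now let $Z=(0,z)$ vary in an open piece of $L$. The vector $u(Z)$ lies in $U(0)^\perp=\CC^p$. By Lemma~\ref{lem:stationary}(ii), the row vector $u(Z)^*f(w)$ is divisible by $(w\cdot\bar z)^2$. In particular $u(Z)\perp P_1$ for all $Z$. The derivative $u'(Z)$ along $L$ is then also orthogonal to $P_1$, and it lies in $U(Z)$ because $u(Z)$ is stationary.

The vectors $u(Z)$ and $u'(Z)$ are generically independent. Otherwise $u(Z)$ would be constant up to scale, and the nonzero section $s_u$ would vanish on infinitely many lines. By Lemma~\ref{lem:quadratic}(ii), $A$ has corank at least two along $L$. Lemma~\ref{lem:quadratic}(i) finishes the proof.
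\end{proof}

\subsection{Completion of the proof}
Since $f$ is quadratic, we now have
\begin{equation}\label{eq:kappa}
u(Z)^*f(w)=(w\cdot\bar z)^2\,k_Z
\end{equation}
for a nonzero row vector $k_Z$ independent of $w$.

Suppose that all the $k_Z$ are proportional. After a unitary change, they are multiples of $(1,0,\dots,0)$. The vectors $u(Z)$ span at least three dimensions, because the forms $(w\cdot\bar z)^2$ do. By \eqref{eq:kappa} they are orthogonal to the last $q-1$ columns of $f$. These columns therefore form a Shilov map to $D_{2q-2,q-1}$ vanishing at the origin. By Lemmas~\ref{lem:general} and~\ref{lem:quadratic} they are linear. Then $f_2$ has rank at most one, a contradiction.

So two of the $k_Z$ are independent. By \eqref{eq:kappa} they vanish on $\ker f_2(w)$ for general $w$, and this kernel has codimension two. It is thus independent of $w$, and after a unitary change $q-2$ columns of $f$ are linear. By Lemma~\ref{lem:split}(ii), we may assume that $(p,q)=(5,2)$.

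By \eqref{eq:quadratic}, the images of $f_2(z)$ and $f_2(w)$ are orthogonal when $z\cdot\bar w=0$. Hence $\dim P_2\ge4$ and $\dim P_1\le1$. After unitary changes of $z$ and $a$,
\[
|f_1(z)a|^2=|\alpha z_1a_1+\beta z_2a_2|^2,\qquad \alpha,\beta\ge0.
\]
Put $(x_0,x_1,x_2)=(z_1^2,\sqrt2\,z_1z_2,z_2^2)$. Then \eqref{eq:quadratic} gives
\[
|f_2(z)a|^2=\sum_{i,j}|x_ia_j|^2
-\Bigl|\alpha x_0a_1+\frac{\beta}{\sqrt2}x_1a_2\Bigr|^2
-\Bigl|\frac{\alpha}{\sqrt2}x_1a_1+\beta x_2a_2\Bigr|^2.
\]
This is a Hermitian form of rank $\dim P_2\le5$ in the six monomials $x_ia_j$. Its eigenvalues are $1$, with multiplicity four, together with
\[
1-\alpha^2-\tfrac12\beta^2\qquad\text{and}\qquad 1-\tfrac12\alpha^2-\beta^2.
\]
So $(\alpha,\beta)\ne(0,0)$. It follows that $\dim P_1=1$ and $\dim P_2=4$. Both of the last two eigenvalues therefore vanish, which gives $\alpha^2=\beta^2=2/3$.

The map $E$ in \eqref{eq:models} has the same function $|f_1(z)a|^2$. Hence $f$ and $E$ differ by a unitary transformation of $\CC^5$. This proves Proposition~\ref{prop:key}.\qed

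\appendix

\section{Inequivalence of the normal forms}\label{app:inequivalent}

\begin{proposition}\label{prop:inequivalent}
The maps $W_\theta$ have degree three, and $E$ has degree four. For fixed $q$, the maps listed in Theorem~\ref{thm:main} are pairwise inequivalent.
\end{proposition}

\begin{proof}
The quadratic part of $W_\theta$ has rank one, so its minors have degree at most three. Its degree is not two, by Lemma~\ref{lem:quadratic}(i). The quadratic part of $E$ is injective for every $z\ne0$, so the graph bundle of $E$ is $\OO(-2)^{\oplus2}$.

The splitting type is invariant under equivalence. The types $(1,\dots,1)$, $(1,\dots,1,3)$ and $(1,\dots,1,2,2)$ each occur once in the list. They belong to the linear map, the map built from Faran's cubic, and the map built from $E$, respectively.

The remaining maps are quadratic polynomials with $e=1$. For them \eqref{eq:quadratic} gives
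\[
I-f^*f=(1-|z|^2)\bigl(I+|z|^2I-f_1^*f_1\bigr).
\]
Taking determinants, we find
\[
\Delta(Z,Z)=|t|^2+\mu_1|z_1|^2+\mu_2|z_2|^2
\]
up to a positive factor. Here $(\mu_1,\mu_2)$ equals $(1,0)$ for the second map in \eqref{eq:faran}, $(1,1)$ for the third, and $(\cos^2\theta,\sin^2\theta)$ for $W_\theta$.

Under equivalence, $\Delta$ changes only by a positive factor and by the action of $U(1,2)$. Its eigenvalues relative to $\langle\ ,\ \rangle$ are $1,-\mu_1,-\mu_2$, and exactly one of them is positive. Hence the unordered pair $\{\mu_1,\mu_2\}$ is an invariant. The pairs above are distinct for $0<\theta\le\pi/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CimaSuffridge}
J.~A. Cima and T.~J. Suffridge, \emph{Boundary behavior of rational proper maps}, Duke Math. J. \textbf{60} (1990), 135--138.

\bibitem{DAngelo}
J.~P. D'Angelo, \emph{Proper holomorphic maps between balls of different dimensions}, Michigan Math. J. \textbf{35} (1988), 83--90.

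\bibitem{Faran}
J.~J. Faran, \emph{Maps from the two-ball to the three-ball}, Invent. Math. \textbf{68} (1982), 441--475.

\bibitem{Forstneric}
F.~Forstneri\v c, \emph{Extending proper holomorphic mappings of positive codimension}, Invent. Math. \textbf{95} (1989), 31--61.

\bibitem{Gao}
Y.~Gao, \emph{Gap phenomenon of holomorphic maps between Shilov boundaries of type-I bounded symmetric domains}, arXiv:2608.01259.

\bibitem{HSY}
T.~Hu, M.~Shi and P.~Yuan, \emph{Sharp degree bound for rational proper maps from $\B^2$ to $\B^4$}, arXiv:2609.15698.

\bibitem{HuangJi}
X.~Huang and S.~Ji, \emph{Mapping $\B^n$ into $\B^{2n-1}$}, Invent. Math. \textbf{145} (2001), 219--250.

\bibitem{Kim}
S.-Y. Kim, \emph{Holomorphic maps between closed $SU(\ell,m)$-orbits in Grassmannian}, Math. Res. Lett. \textbf{28} (2021).

\bibitem{KimZaitsev}
S.-Y. Kim and D.~Zaitsev, \emph{Rigidity of CR maps between Shilov boundaries of bounded symmetric domains}, Invent. Math. \textbf{193} (2013), 409--437.

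\bibitem{Lebl}
J.~Lebl, \emph{Exhaustion functions and normal forms for proper maps of balls}, Math. Ann.

\bibitem{Meylan}
F.~Meylan, \emph{Degree of a holomorphic map between unit spheres from $\CC^2$ to $\CC^n$}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1023--1030.

\bibitem{OSS}
C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Progress in Mathematics, vol.~3, Birkh\"auser, 1980.

\end{thebibliography}

\end{document}
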